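\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sS}{\mathsf S}
\newcommand{\sX}{\mathsf X}
\DeclareMathOperator{\tr}{tr}

\title{Finite-time blowup without symmetry in a parabolic-parabolic-elliptic chemotaxis model with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Neumann problem for $u_t=\nabla\cdot(\nabla u-u\nabla v)$, $v_t=\Delta v-v+w$, $0=\Delta w-w+u$ in dimensions $n\ge5$. Mao and Li proved that radial solutions in a ball blow up in finite time if their initial energy is low. We establish a criterion of this kind in every smooth bounded domain, with no symmetry. For small mass, low energy is the only hypothesis. For arbitrary mass, it suffices to bound in addition the initial signal in $W^{2,2}$ and the initial entropy. Consequently, for every mass $m>0$, the data leading to finite-time blowup contain an open dense set in the topology of $L^p\times W^{2,2}$, $1<p<\frac{2n}{n+4}$. In the radial case we recover the theorem of Mao and Li with a threshold that does not depend on the initial signal.
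\end{abstract}

\section{Introduction}

We investigate the formation of singularities in the chemotaxis system
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),&x\in\Omega,\ t>0,\\
v_t=\Delta v-v+w,&x\in\Omega,\ t>0,\\
0=\Delta w-w+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v)(\cdot,0)=(u_0,v_0),&x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain with smooth boundary. Cells of density $u$ move up the gradient of a signal $v$, which they produce through an intermediate $w$.

In the Keller--Segel model \cite{KS} the cells produce the signal themselves. For its fully parabolic version in balls of dimension $n\ge3$, Winkler \cite{Wi} proved that radial solutions of low energy blow up in finite time. He did so by bounding the negative energy by a sublinear power of the dissipation rate.

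Indirect production raises the critical dimension from two to four. The following is known when $w$ diffuses.
\begin{itemize}
\item For the fully parabolic counterpart of \eqref{sys}, Fujie and Senba \cite{FS1,FS2} proved boundedness for $n\le3$. For $n=4$ they identified the critical mass $64\pi^2$ for blowup in finite or infinite time.
\item For a J\"ager--Luckhaus variant, comparison arguments give radial finite-time blowup for $n\ge5$ (Tao and Winkler \cite{TW}), and for $n=4$ above the critical mass (Mao, Liu and Li \cite{MLL2}).
\item For \eqref{sys} in a ball with $n\ge5$, Mao and Li \cite[Theorem~1.1]{ML} proved the following. Positive radial data with mass $m$, with $\|v_0\|_{W^{2,2}}<A$ and with energy below some $-K(m,A)$ lead to finite-time blowup.
\item Mao, Liu and Li extended this to radial solutions of the fully parabolic system, for $n\ge5$ in \cite{MLL1} and for $n=4$ in \cite{MLL3}.
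\end{itemize}
All these finite-time results concern radial solutions in balls. Our aim is to free the theorem of \cite{ML} from both restrictions.

\subsection*{Main ideas and results}

Let $L=-\Delta+1$ with Neumann boundary conditions. The energy found in \cite{FS1} and its dissipation rate are
\begin{align*}
\F(u,v)&=\int_\Omega(u\ln u-uv)+\frac12\int_\Omega|Lv|^2,\\
\D(u,v)&=\|Lv-L^{-1}u\|_{W^{1,2}(\Omega)}^2+\int_\Omega u|\nabla(\ln u-v)|^2 .
\end{align*}
For $m>0$ we take initial data from
\[
\mathcal X_m=\Big\{(u_0,v_0)\in C^0(\overline\Omega)\times C^2(\overline\Omega):\ u_0,v_0\ge0,\ \int_\Omega u_0=m,\ \partial_\nu v_0=0\text{ on }\partial\Omega\Big\},
\]
and $T_{\max}$ denotes the maximal existence time of the classical solution.

\begin{theorem}\label{thm1}
Let $n\ge5$, let $\Omega\subset\R^n$ be a smooth bounded domain, and put $\kappa=\frac1{56(n-4)-1}$. There is $m_*=m_*(\Omega)>0$ with the following property. For $m>0$ and $A\ge1$ there are positive constants $K=K(\Omega,m,A)$ and $C_*=C_*(\Omega,m)$ such that, if $(u_0,v_0)\in\mathcal X_m$ satisfies
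\begin{equation}\label{hyp}
\|v_0\|_{W^{2,2}(\Omega)}\le A,\qquad\int_\Omega(u_0-A)_+\le m_*
\end{equation}
and $\F(u_0,v_0)<-K$, then
\[
T_{\max}\le C_*|\F(u_0,v_0)|^{-\kappa}.
\]
In each of the following cases \eqref{hyp} can be dropped, and $K$ depends only on $\Omega$ and $m$:
\begin{itemize}
\item[(i)] $m\le m_*$;
\item[(ii)] $\Omega$ is a ball and $u_0,v_0$ are radially symmetric.
\end{itemize}
\end{theorem}

Case (ii) contains \cite[Theorem~1.1]{ML}. The second condition in \eqref{hyp} holds for large $A$ on any set of densities with bounded entropy $\int_\Omega u_0\ln u_0$. This is enough to make finite-time blowup generic at every mass.

\begin{theorem}\label{thm2}
Let $n\ge5$, let $\Omega\subset\R^n$ be a smooth bounded domain, and let $m>0$, $T>0$ and $p\in(1,\frac{2n}{n+4})$. Equip $\mathcal X_m$ with the metric of $L^p(\Omega)\times W^{2,2}(\Omega)$. Then the set of data with $T_{\max}<T$ contains an open dense subset of $\mathcal X_m$.
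\end{theorem}

\begin{remark}
We have not been able to decide whether the second condition in \eqref{hyp} can be removed for nonradial data with $m>m_*$. Our proof does not cover the fully parabolic system, and we have not optimized $\kappa$.
\end{remark}

\begin{remark}
As in \cite{Wi,ML}, we bound $-\F$ by a power $\D^\theta$ with $\theta<1$. Those papers discard the entropy and estimate $\int uv$ alone. Heuristically, this cannot work without symmetry: a four-dimensional bubble spread along an $(n-4)$-dimensional surface has large $\int uv$ but comparatively little dissipation. For such a state the entropy cancels the interaction energy to leading order. Our main step, Lemma~\ref{l:sharp}, shows that the entropy compensates the interaction energy in every approximate equilibrium. This requires the exact constant $64\pi^2$.

Several ingredients have precedents. Symmetrization with the Green function is standard for Keller--Segel systems \cite{SS}, and \eqref{defS} is the Irving--Kirkwood stress tensor \cite{IK}. Lemma~\ref{l:poh} is a relative of the fourth-order monotonicity formulae in \cite{CWY,FWY}. Lemma~\ref{l:rank} quantifies the principle that the rank of a tensor with controlled divergence bounds its dimension from below \cite{Al,AS,ADHR}; for determinants of such tensors, see \cite{Se}. To apply this principle to very anisotropic tensors, we select scales by means of a $\ln\det$ supermartingale.
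\end{remark}

Section~\ref{s2} collects facts on solutions and derives a local balance of forces. Section~\ref{s3} gives pointwise bounds for $L^{-2}u$. The energy-dissipation inequality is proved in Section~\ref{s4}. Theorems~\ref{thm1} and~\ref{thm2} follow in Sections~\ref{s5} and~\ref{s6}.

\section{Preliminaries}\label{s2}

Throughout, $\gamma:=n-4\ge1$. Positive constants $c,C,C_1,\dots$ depend only on $\Omega$, while $C_m$ may also depend on $m$. We first quote the local theory from \cite[Propositions~2.1 and~2.2]{ML}; see also \cite{FS1}.

\begin{proposition}\label{p:loc}
For $(u_0,v_0)\in\mathcal X_m$, problem \eqref{sys} has a unique maximal classical solution. It is continuous on $\overline\Omega\times[0,T_{\max})$ and positive for $t>0$, and it is radial if $\Omega$ and the data are. If $T_{\max}<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\nearrow T_{\max}$. On $(0,T_{\max})$ we have $\int_\Omega u=m$ and $\frac{\mathrm d}{\mathrm dt}\F(u,v)=-\D(u,v)$.
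\end{proposition}

By parabolic regularity and Hopf's lemma, the solution is smooth and $u$ is positive up to the boundary for $t>0$. The next lemma says that mass needs time to concentrate.

\begin{lemma}\label{l:ui}
The function $t\mapsto\F(u(t),v(t))$ is continuous at $t=0$. For $A>0$ and $t<T_{\max}$,
\[
\int_\Omega(u(t)-2A)_+\le\int_\Omega(u_0-A)_++4A\big(m+\|Lv_0\|_{L^1}\big)t .
\]
\end{lemma}

\begin{proof}
The formula $Lv(t)=e^{-tL}Lv_0+\int_0^te^{-(t-s)L}u(s)\dd s$ shows that $Lv$ is continuous in $L^2$, which gives the first claim. It also gives $\|\Delta v\|_{L^1}\le2\|Lv\|_{L^1}\le2(m+\|Lv_0\|_{L^1})$.

Take a smooth convex $\beta$ with $\beta=0$ on $[0,A]$ and $\beta'=1$ on $[2A,\infty)$. Then $(s-2A)_+\le\beta(s)\le(s-A)_+$ and $0\le s\beta'(s)-\beta(s)\le2A$. The second claim follows from
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\beta(u)=-\int_\Omega\beta''(u)|\nabla u|^2-\int_\Omega\big(u\beta'(u)-\beta(u)\big)\Delta v\le2A\|\Delta v\|_{L^1}.\qedhere
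\]
\end{proof}

From here to the end of Section~\ref{s4}, time plays no role. We fix a positive $u\in C^1(\overline\Omega)$ of mass $m$ and set
\begin{gather*}
V=L^{-2}u,\qquad W=\frac12\int_\Omega uV,\qquad H=\int_\Omega u\ln u,\qquad\Lambda=\int_\Omega|\nabla u-u\nabla V|,\\
Y=(2+m)^2+\Lambda+W+\int_\Omega u\ln(1+u).
\end{gather*}
Let $\omega_n$ be the area of the unit sphere, and put
\[
G(\xi)=c_n|\xi|^{-\gamma},\qquad c_n=\frac1{2\gamma(\gamma+2)\omega_n}.
\]
Then $\Gamma=-\Delta G$ is the Newtonian kernel, and $G=\Gamma*\Gamma$. The Green function $\mathcal N$ of $L$ satisfies the classical bounds (see \cite{Kr})
\begin{equation}\label{green}
0\le\mathcal N(x,y)\le C|x-y|^{2-n},\qquad|\nabla_x\mathcal N(x,y)|\le C|x-y|^{1-n}.
\end{equation}

We fix finitely many charts, each defined on a ball $B_{4R}$ with $R\le1/8$, whose parts $B_R$ cover $\overline\Omega$. Let $g$ be the matrix of the Euclidean metric in a chart.
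\begin{itemize}
\item An interior chart is a translation, and $g=I$. If $\Omega$ is a ball, one such chart is centered at its center.
\item A boundary chart consists of boundary normal coordinates. Thus $\Omega$ corresponds to $\{x_n>0\}$, $g_{in}=\delta_{in}$, and we may assume $\frac12I\le g\le2I$. We extend $g,u,V$ evenly in $x_n$. The extensions are Lipschitz.
\end{itemize}
In a chart, let $\sigma$ be the measure $u\sqrt{\det g}\dd x$ restricted to $B_{3R}$, and write
\[
|\xi|_x=|g(x)^{1/2}\xi|,\qquad d(x,y)=|x-y|_{(x+y)/2},\qquad U_\rho(x)=c_n\int\max\{\rho,|x-y|_x\}^{-\gamma}\dd\sigma(y).
\]
Put $U=U_0$. Finally, define a measure with values in the positive semidefinite matrices by
\begin{equation}\label{defS}
\sS=\frac{\gamma c_n}2\iint\frac{(x-y)\otimes(x-y)}{d(x,y)^{\gamma+2}}\Big(\int_0^1\delta_{y+s(x-y)}\dd s\Big)\dd\sigma(x)\dd\sigma(y).
\end{equation}
For $C^1$ fields $Z$ we then have
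\begin{equation}\label{pair}
\int\nabla Z:\mathrm d\sS=\frac{\gamma c_n}2\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{d(x,y)^{\gamma+2}}\dd\sigma(x)\dd\sigma(y).
\end{equation}

\begin{lemma}\label{l:bal}
We have
\begin{equation}\label{riesz}
cW\le\iint_{\Omega\times\Omega}|x-y|^{-\gamma}u(x)u(y)\le CY,
\end{equation}
and in each chart
\begin{equation}\label{VU}
\int_{B_R}|V-U|\dd\sigma\le C_mY^{1-\frac1{2\gamma}}.
\end{equation}
Moreover, there is a measure $\varphi\ge(1+U)\sigma$ on $B_{3R}$, with bounded density and total mass at most $CY$, such that
\begin{equation}\label{bal}
\Big|\int\nabla Z:\mathrm d\sS-\int\nabla Z:g^{-1}\dd\sigma\Big|\le\int|Z|\dd\varphi\qquad\text{for all }Z\in C^1_c(B_{2R};\R^n).
\end{equation}
\end{lemma}

\begin{proof}
We repeatedly use $\int|x-z|^{a-n}|z-y|^{b-n}\dd z\le C|x-y|^{a+b-n}$ for fixed $a,b>0$ with $a+b<n$. By \eqref{green}, the kernel $\mathcal G\ge0$ of $L^{-2}$ satisfies $\mathcal G\le C|x-y|^{-\gamma}$ and $|\nabla_x\mathcal G|\le C|x-y|^{-\gamma-1}$.

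Consider a boundary chart; in an interior chart, omit the reflected terms. Let $y\in B_{3R}$ with $y_n>0$, and let $\bar y$ be its reflection. Take $\chi\in C_c^\infty(B_{4R})$, even in $x_n$ and equal to $1$ on $B_{7R/2}$. For $E\in\{\Gamma,G\}$ put $E_y(\xi)=E(g(y)^{1/2}\xi)$ and
\[
P^E(x,y)=\chi(x)\big(E_y(x-y)+E_y(x-\bar y)\big).
\]
This function is even in $x_n$, so it satisfies the Neumann condition. For $x_n\ge0$ we have $|g(x)-g(y)|\le C|x-y|\le C|x-\bar y|$. Freezing the coefficients of $L$ at $y$ therefore gives, in $\Omega$,
\[
LP^\Gamma=\delta_y+O(|x-y|^{1-n}),\qquad LP^G=P^\Gamma+O(|x-y|^{3-n}).
\]
By \eqref{green}, $\mathcal N-P^\Gamma=O(|x-y|^{3-n})$. Hence $L(\mathcal G-P^G)=O(|x-y|^{3-n})$, and so
\begin{equation}\label{param}
|\mathcal G-P^G|\le C|x-y|^{\frac12-\gamma},\qquad|\nabla_x(\mathcal G-P^G)|\le C|x-y|^{-\gamma}.
\end{equation}
In particular $\mathcal G\ge c|x-y|^{-\gamma}-C$ on $\Omega\times\Omega$. This proves \eqref{riesz}, and also $\int U\dd\sigma\le CY$. On $B_R$ we get $|V-U|\le C\int|x-y|^{1/2-\gamma}\dd\sigma(y)+Cm$, so H\"older's inequality gives \eqref{VU}.

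By \eqref{param} and the Lipschitz continuity of $g$, for $x\in B_{2R}$,
\[
g(x)^{-1}\nabla V(x)=-\gamma c_n\int\frac{x-y}{d(x,y)^{\gamma+2}}\dd\sigma(y)+O(U(x)+m).
\]
Insert this in $\int Z\cdot g^{-1}(\nabla u-u\nabla V)\sqrt{\det g}\dd x$. Integrate the first term by parts and symmetrize the second in $x$ and $y$. By \eqref{pair}, this yields \eqref{bal} with
\[
\mathrm d\varphi=C|\nabla u-u\nabla V|\dd x+C(1+m+U)\dd\sigma\quad\text{on }B_{3R}.\qedhere
\]
\end{proof}

These objects transform covariantly under affine changes of coordinates, with $Z$ treated as a covector. We say that coordinates are \emph{normalized at $x_0$} if we have applied $g(x_0)^{1/2}$, followed by a rigid motion. Then $g(x_0)=I$, lengths change by a factor of at most $\sqrt2$, and \eqref{bal} persists up to that factor.

\section{Pointwise estimates for the potential of the cell density}\label{s3}

In this section we bound $U$, truncated at a radius $\rho(x)$ below which little energy remains. These bounds replace the radial decay estimates of \cite{ML}. We work in one chart and write
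\[
\mu(x,r)=r^{-\gamma}\sigma(B_r(x)),\qquad e(x,r)=\iint_{B_r(x)\times B_r(x)}|y-y'|^{-\gamma}\dd\sigma(y)\dd\sigma(y').
\]

\begin{proposition}\label{p:pt}
There is $C_1\ge1$ such that for each $\Theta\ge C_1Y$ there is a measurable $\rho:B_R\to(0,1]$ with the following properties. With $\ell=\ln(1/\rho)$, for all $x\in B_R$,
\begin{gather}
4\ell(x)\le\ln(1+u(x))+\ln Y,\label{pa}\\
U_{\rho(x)}(x)\le5\ell(x)+C_1\Theta,\label{pb}\\
\int_{\rho(x)}^\infty\mu(x,r)^2\frac{\mathrm dr}r\le C(\ell(x)+\Theta).\label{pc}
\end{gather}
Moreover,
\begin{equation}\label{pd}
\int_{B_R}\big(U(x)-U_{\rho(x)}(x)\big)\dd\sigma(x)\le CY(Y/\Theta)^{\frac1{4\gamma}}+C.
\end{equation}
\end{proposition}

The proof rests on a Poho\v zaev-type field. Fix a smooth $\beta:\R\to[0,\gamma]$ with $|\beta'|,|\beta''|\le1$, such that $\beta=0$ on $[0,\infty)$ and $\beta=\gamma$ on $(-\infty,\ln(6c_0)]$ for some $c_0>0$. Set
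\[
\psi(t)=\exp\Big(-\int_t^0\beta\Big),\qquad Z_\rho(x)=\psi\Big(\ln\frac{|x|}\rho\Big)\frac x{|x|^\gamma}.
\]
The field $Z_\rho$ is smooth and satisfies
\begin{equation}\label{Z}
|Z_\rho|\le C(\rho+|x|)^{1-\gamma},\quad|\nabla Z_\rho|\le C(\rho+|x|)^{-\gamma},\quad\nabla\cdot Z_\rho=4|x|^{-\gamma}\ \text{ for }|x|\ge\rho.
\end{equation}
Let $\mathcal P(Z)$ denote the right side of \eqref{pair} with $d(x,y)$ replaced by $|x-y|$.

\begin{lemma}\label{l:poh}
Let $\sigma\ge0$ be any measure with bounded, compactly supported density. Let $\bar\Phi(r)$ be the mean of $\Phi=G*\sigma$ over $\partial B_r$, and put $a(r)=-r\bar\Phi'(r)$. Then $\mu(0,r)\le Ca(r)$, and
\[
c_n\mathcal P(Z_\rho)\ge\int_\rho^\infty a(r)^2\frac{\mathrm dr}r+c\rho^{-\gamma}e(0,2c_0\rho).
\]
\end{lemma}

\begin{proof}
The first claim follows from $a(r)=\omega_n^{-1}r^{2-n}\int_{B_r}\Gamma*\sigma$. For the second, by scaling and mollification we may assume that $\rho=1$ and that $\sigma$ is smooth. Then $\mathcal P(Z_1)=-\int(Z_1\cdot\nabla\Phi)\Delta^2\Phi$.

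Put $t=\ln|x|$ and expand $\Phi$ in orthonormal spherical harmonics. On the coefficient $h(t)$ belonging to the eigenvalue $\lambda\ge0$, the operator $|x|^4\Delta^2$ acts as
\[
\mathcal Lh=h''''+2\gamma h'''+(\gamma^2-2\gamma-4-2\lambda)h''-2\gamma(\gamma+2+\lambda)h'+\lambda(\lambda+2\gamma)h.
\]
This mode contributes $-\int\psi h'\mathcal Lh\dd t$ to $\mathcal P(Z_1)$. We integrate by parts. There are no boundary terms, because $\psi$ decays at $-\infty$ and $h$ decays at $+\infty$, together with their derivatives. Since $\psi'=\beta\psi$, the contribution equals
\[
\int_\R\psi\Big[\big(2\gamma-\tfrac32\beta\big)(h'')^2+\big(q+\lambda(2\gamma-\beta)\big)(h')^2+\tfrac12\beta\lambda(\lambda+2\gamma)h^2\Big]\dd t,
\]
where
\[
q=(\gamma+2)(2\gamma-\beta)+\tfrac12\beta(\gamma-\beta)^2+\big(\tfrac32\beta-\gamma\big)\beta'+\tfrac12\beta''\ge\gamma(\gamma+2)-\gamma-\tfrac12>1.
\]
All terms are nonnegative. For $t\ge0$ we have $\psi=1$ and $q=2\gamma(\gamma+2)$. There the mode $h=\sqrt{\omega_n}\,\bar\Phi$ contributes at least $c_n^{-1}\int_1^\infty a^2\dd r/r$.

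For $t\le\ln(6c_0)$ the integrand is at least $ce^{\gamma t}(h''+(\gamma+2)h'-\lambda h)^2$. Summed over all modes, this region contributes at least
\[
c\int_{B_{6c_0}}|\Delta\Phi|^2=c\int_{B_{6c_0}}(\Gamma*\sigma)^2\ge c\,e(0,2c_0).
\]
The last step follows by integrating $\Gamma(x-y)\Gamma(x-y')$ over $x\in B_{|y-y'|}(y)$, for $y,y'\in B_{2c_0}$.
\end{proof}

We apply this at points where the force $\varphi$ is not too concentrated.

\begin{lemma}\label{l:mono}
Let $x_0\in B_R$, $\rho\in(0,1]$, $\ell=\ln(1/\rho)$ and $\Theta\ge Y$. Suppose that $\varphi(B_r(x_0))\le\Theta r^{\gamma-1/2}$ for all $r\ge\rho$. Then
\[
U_\rho(x_0)\le5\ell+C\Theta,\qquad\int_\rho^\infty\mu(x_0,r)^2\frac{\mathrm dr}r+\rho^{-\gamma}e(x_0,c_0\rho)\le C(\ell+\Theta).
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B_{2R})$ with $\chi=1$ on $B_{3R/2}$. Normalize the coordinates at $x_0$, with $x_0=0$, and apply \eqref{bal} to $\chi Z_\rho$. The field $(1-\chi)Z_\rho$ has Lipschitz constant at most $C$, so removing $\chi$ on the left costs at most $CY$.

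Let $\zeta(x)=(\rho+|x|)^{1-\gamma}$. Treating the cases $|x-y|\le|x|/2$ and $|x-y|>|x|/2$ separately, we get from \eqref{Z}
\[
(|x|+|y|)\,|Z_\rho(x)-Z_\rho(y)|\le C|x-y|\,(\zeta(x)+\zeta(y)).
\]
As $|g(x)-I|\le C|x|$, replacing $g$ by $I$ costs at most $C\int\zeta(1+U)\dd\sigma\le C\int\zeta\dd\varphi$. Summing the hypothesis over dyadic radii gives $\int\zeta\dd\varphi\le C\Theta$. Hence, by \eqref{Z},
\[
c_n\mathcal P(Z_\rho)\le c_n\int\nabla\cdot Z_\rho\dd\sigma+C\Theta\le4U_\rho(0)+C\mu(0,\rho)+C\Theta.
\]

Put $J=(\int_\rho^\infty a^2\dd r/r)^{1/2}$. Since $\mu(0,\rho)\le2^\gamma\mu(0,r)$ for $r\in[\rho,2\rho]$, we have $\mu(0,\rho)\le CJ$. Since $\bar\Phi(\rho)\ge c_n\int(\rho+|y|)^{-\gamma}\dd\sigma(y)$, we also have
\[
U_\rho(0)-\bar\Phi(\rho)\le C\int_\rho^\infty\frac\rho r\,\mu(0,r)\frac{\mathrm dr}r\le CJ.
\]
Furthermore $\bar\Phi(\rho)\le\bar\Phi(1)+J\sqrt\ell$, and $\bar\Phi(1)\le Cm$ because $\gamma<n-1$. Thus
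\begin{equation}\label{UJ}
U_\rho(0)\le(\sqrt\ell+C)J+Cm.
\end{equation}
Lemma~\ref{l:poh} now gives
\[
J^2+c\rho^{-\gamma}e(0,2c_0\rho)\le(4\sqrt\ell+C)J+C\Theta.
\]
It follows that $J\le4\sqrt\ell+C\sqrt\Theta$. Both claims follow from this, \eqref{UJ} and Young's inequality, on returning to the original coordinates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pt}]
With $\sup\emptyset=0$, let
\[
\rho_1(x)=\sup\{r>0:\varphi(B_r(x))>\Theta r^{\gamma-1/2}\},\qquad\rho_2(x)=\big(Y(1+u(x))\big)^{-1/4},
\]
and put $\rho=\max\{\rho_1,\rho_2\}$. The function $\rho_1$ is lower semicontinuous. Also $\rho_1\le C(Y/\Theta)^{1/\gamma}\le c_0/7$ if $C_1$ is large. Estimate \eqref{pa} is clear, and Lemma~\ref{l:mono} gives \eqref{pb} and \eqref{pc}. The left side of \eqref{pd} is at most $C(I_1+I_2)$, where
\[
I_i=\int_{B_R}\int_{|x-y|<2\rho_i(x)}|x-y|^{-\gamma}\dd\sigma(y)\dd\sigma(x).
\]

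Vitali's lemma provides disjoint balls $B_{s_i}(x_i)$, with $s_i=\rho_1(x_i)>0$, such that every nonempty ball $B_{\rho_1(x)}(x)$ meets one of them with $s_i\ge\rho_1(x)/2$. In that case $B_{2\rho_1(x)}(x)\subset B_{7s_i}(x_i)$. By continuity, $\varphi(B_{s_i}(x_i))=\Theta s_i^{\gamma-1/2}$. Lemma~\ref{l:mono} at the radius $7s_i/c_0$ yields
\[
I_1\le\sum_ie(x_i,7s_i)\le C\sum_is_i^\gamma\Big(\Theta+\ln\frac1{s_i}\Big)\le C\sum_is_i^{1/4}\varphi(B_{s_i}(x_i))\le CY(Y/\Theta)^{\frac1{4\gamma}}.
\]

In $I_2$, the pairs with $u(y)\le u(x)$ contribute at most $C\int u\rho_2^4\dd\sigma\le C$. For the other pairs, $u(x)\le\min\{u(y),16Y^{-1}|x-y|^{-4}\}$. Integrating first in $x$, we bound their contribution by $CY^{-1}\int(1+\ln(1+Yu))\dd\sigma\le C$.
\end{proof}

\section{A sublinear energy-dissipation inequality}\label{s4}

This section proves the following inequality, in which $\theta:=1-\frac1{56\gamma}$.

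\begin{proposition}\label{p:main}
There is $m_*=m_*(\Omega)>0$ with the following property. Let $u\in C^1(\overline\Omega)$ be positive with mass $m$, let $v\in C^3(\overline\Omega)$ satisfy $\partial_\nu v=0$ on $\partial\Omega$, and let $N\ge1$. Assume that
\begin{equation}\label{alt}
\int_\Omega(u-N)_+\le2m_*,\qquad\text{or that $\Omega$ is a ball and $u$ is radial.}
\end{equation}
Then $-\F(u,v)\le C_m(N+\D(u,v))^\theta$.
\end{proposition}

We first eliminate $v$.

\begin{lemma}\label{l:red}
We have $-\F\le W-H$ and $\Lambda\le C\sqrt{\D Y}$.
\end{lemma}

\begin{proof}
Let $f=Lv-L^{-1}u$. Completing the square gives $\F=H-W+\frac12\|f\|_{L^2}^2$.

Next, $v-V=L^{-1}f$. By elliptic regularity, $\nabla(v-V)$ has a compactly supported extension $b$ with $\|b\|_{W^{2,2}(\R^n)}\le C\|f\|_{W^{1,2}(\Omega)}\le C\sqrt\D$. Extend $u$ by zero. Since $|b|\le\Gamma*|\Delta b|$ and $\Gamma*\Gamma=G$, estimate \eqref{riesz} gives
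\[
\int_\Omega u|b|\le\|\Gamma*u\|_{L^2(\R^n)}\|\Delta b\|_{L^2(\R^n)}\le C\sqrt{\D Y}.
\]
Finally, $\int_\Omega|\nabla u-u\nabla v|\le\sqrt{m\D}$.
\end{proof}

Assumption \eqref{alt} enters only through the next lemma.

\begin{lemma}\label{l:Y}
There is $m_*=m_*(\Omega)>0$ such that \eqref{alt} and $H\le W$ imply $Y\le C_m(N+\Lambda)$.
\end{lemma}

\begin{proof}
We have $\int_\Omega u\ln(1+u)\le H+|\Omega|\le W+|\Omega|$, and hence
\begin{equation}\label{YW}
Y\le C_m+\Lambda+2W.
\end{equation}
Assume the first alternative in \eqref{alt}. Then $\int_{\{u>2N\}}u\le4m_*$. Since $\int_\Omega V=m$, we also have $\int_{\{u\le2N\}}uV\le2Nm$. By \eqref{VU}, \eqref{pa}, \eqref{pb} and \eqref{pd}, summed over the charts,
\[
\int_\Omega u\Big(V-\frac54\ln(1+u)-C\Theta\Big)_+\le CY(Y/\Theta)^{\frac1{4\gamma}}+C_mY^{1-\frac1{2\gamma}}.
\]
We use this on $\{u>2N\}$ and obtain
\[
2W\le\frac54W+C_mN+Cm_*\Theta+CY(Y/\Theta)^{\frac1{4\gamma}}+C_mY^{1-\frac1{2\gamma}}.
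\]
Fix the ratio $\Theta/Y$ large, and then $m_*$ small, so that the third and fourth terms add up to at most $Y/8$. These choices depend only on $\Omega$. Now \eqref{YW} and Young's inequality give the claim.

In the radial case, $\int_\Omega|x-y|^{-\gamma}u(y)\dd y\le Cm|x|^{-\gamma}$, because $\gamma<n-1$. So the pairs outside $B_r\times B_r$ contribute at most $C_mr^{-\gamma}$ to the integral in \eqref{riesz}. Let $r<R$. In the central chart, apply \eqref{bal} to a field with $Z(x)=x$ on $B_r$, $|Z|\le2r$ and $|\nabla Z|\le C$. This gives $e(0,r)\le C_mr^{-\gamma}+CrY$, and therefore $W\le C_mr^{-\gamma}+CrY$. Choose $r$ small and use \eqref{YW}.
\end{proof}

It remains to show that $W-H\le C_mY^\theta$. In Lemmas~\ref{l:good}--\ref{l:dens} we work in one chart and assume that $Y$ exceeds a large constant depending on $\Omega$ and $m$. Put
\begin{equation}\label{par}
\delta=Y^{-1/14},\qquad M=\lceil\delta^{-8}\rceil,\qquad r_j=2^{-jM}\quad(j\ge0).
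\end{equation}
Note that $2^M$ exceeds any fixed power of $Y$.

Let $\tau\in[0,1)^n$, to be chosen below. The half-open cubes of the grid $\tau+r_j\mathbb Z^n$ form generation $j$. For $j\ge1$, let $\mathcal Q_j$ consist of the cubes of generation $j$ whose ancestor of generation $1$ meets $B_R$. They all lie in $B_{3R/2}$. Define
\[
\sB=\sS+g^{-1}\sigma,\qquad\sA_Q=\frac{\sB(Q)}{\sigma(Q)}\ge\frac12I.
\]
By Lemma~\ref{l:bal}, $\tr\sB(\R^n)\le CY$. For $j\ge3$ and $q\in\mathcal Q_{j+2}$ with ancestor $Q\in\mathcal Q_{j-2}$, put
\[
\sX_q=\sA_Q^{-1/2}\sA_q\sA_Q^{-1/2},\qquad b_q=\tr\sX_q-n-\ln\det\sX_q\ge0.
\]
The eigenvalues of $\sX_q$ are invariant under linear changes of coordinates. From $s-1-\ln s\ge c\min\{|s-1|,|s-1|^2\}$ we get, in the operator norm,
\begin{equation}\label{X}
|\sX_q-I|\le\delta+Cb_q/\delta.
\end{equation}
The errors at step $j$ are collected in the measure
\[
\nu_j=\delta^{-1}\sum_{q\in\mathcal Q_{j+2}}b_q\,\sigma|_q+r_{j-2}\,\varphi.
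\]

With each cube $Q$ we associate coordinates normalized at its center, in which $\sA_Q=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$ and $\frac14\le\alpha_1\le\dots\le\alpha_n$. In these coordinates $g=I+O(\delta)$ on $Q$. Write $\xi=(\xi',\xi'')\in\R^4\times\R^\gamma$, let $\Pi$ be the projection onto the first factor, and define the ellipsoids
\[
E_Q=\sA_Q^{1/2}\,\overline{B_1},\qquad E'_Q=\{\delta^{-4}|\xi'|^2+|\xi''|^2\le1\}.
\]
For $3\le j\le Y^2$, call $x\in B_R$ \emph{$j$-good} if the cube $Q\in\mathcal Q_{j-2}$ containing $x$ satisfies the following conditions, the first two in the original coordinates.
\begin{itemize}
\item[(G1)] $\operatorname{dist}(x,\partial Q)>2^{-M/2}r_{j-2}$.
\item[(G2)] $\tr\sA_Q\le Y^3$.
\item[(G3)] $\nu_j(x+sE)\le\delta\,\sigma(x+sE)$ whenever $E\in\{E_Q,E_Q'\}$, $s>0$ and $x+sE\subset Q$.
\end{itemize}
By (G1) and (G2), the inclusion in (G3) holds for all $s\le2r_{j-1}$.

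\begin{lemma}\label{l:good}
The shift $\tau$ can be chosen so that
\[
\sum_{3\le j\le Y^2}\sigma(\{x\in B_R:x\text{ is not $j$-good}\})\le C_m\delta^{-2}\ln Y.
\]
\end{lemma}

\begin{proof}
For fixed $x$ and $j$, (G1) fails for a set of shifts of measure at most $2n2^{-M/2}$. So for some $\tau$, its failure contributes at most $C_mY^22^{-M/2}\le1$ to the sum. For each $j$, (G2) fails on a set of $\sigma$-measure at most $CY^{-2}$, by Chebyshev's inequality.

For (G3) we use the Besicovitch maximal inequality \cite[Theorem~2.19]{Ma}. For finite measures $\nu$ and $\sigma$ on $\R^n$, it states that the set where $\sup_s\nu(\overline{B_s}(x))/\sigma(\overline{B_s}(x))>\delta$ has $\sigma$-measure at most $C(n)\nu(\R^n)/\delta$. By a linear change of variables, the same holds for the dilates of any ellipsoid. Apply this to $\nu_j|_Q$ and $\sigma|_Q$ for each $Q$. We find that (G3) fails on a set of measure at most $C\nu_j(\R^n)/\delta$.

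Let $\Psi_j=\sum_{Q\in\mathcal Q_j}\sigma(Q)\ln\det(2\sA_Q)$. Since $\sA_Q\ge\frac12I$ and $\tr\sB(\R^n)\le CY$, Jensen's inequality gives $0\le\Psi_j\le C_m\ln Y$. Since $\sum_{q\subset Q}\sigma(q)\sX_q=\sigma(Q)I$, we have
\[
\sum_{q\in\mathcal Q_{j+2}}b_q\sigma(q)=\Psi_{j-2}-\Psi_{j+2}.
\]
The sum over $j$ telescopes, so $\sum_j\nu_j(\R^n)\le C_m\delta^{-1}\ln Y+C2^{-M}Y$. The claim follows.
\end{proof}

In the next two lemmas $x$ is a $j$-good point with
\begin{equation}\label{mor}
\mu(x,r)\le Y\qquad\text{for all }r\ge r_{j+1},
\end{equation}
and we use the coordinates of its cube $Q\in\mathcal Q_{j-2}$. We first show that if $\sigma$ is concentrated near $x$, then the stress $\sS$ can hardly exceed the pressure $g^{-1}\sigma$ in four directions.

\begin{lemma}\label{l:rank}
There is $C_2$ with the following property. If $\gamma c_n\sigma(\{y:|y-x|_x<s\})>8s^\gamma$ for some $s\in[r_{j+1},r_j]$, then $\alpha_4\le2+C_2\delta$.
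\end{lemma}

\begin{proof}
Let $h(r)=\sigma(x+rE_Q)$, and let $\lambda\ge16$ be a constant to be fixed below. By hypothesis $h(4s)\ge cs^\gamma$. By \eqref{mor} and (G2), $h(r)\le CY^{1+3\gamma/2}r^\gamma$ for $r\ge r_{j+1}$. Hence there is $r\in[r_{j+1},r_{j-1}]$ with
\begin{equation}\label{doub}
h(r/\lambda)\ge\lambda^{-\gamma-1/2}h(r).
\end{equation}
Indeed, otherwise iteration along the radii $4s\lambda^i\le r_{j-1}$ would give $(2^M/(4\lambda))^{1/2}\le CY^{1+3\gamma/2}$, which is false for large $Y$.

Put $\eta(y)=\sA_Q^{-1/2}(y-x)/r$. For $\zeta\in C_c^\infty(B_{1/2})$ and the coordinate vector $e_i$, consider $Z=r\alpha_i^{-1/2}\zeta(\eta)e_i$. Then
\[
\sA_Q^{1/2}\,\nabla Z\,\sA_Q^{1/2}=e_i\otimes(\nabla\zeta)(\eta),\qquad\nabla\cdot Z=\alpha_i^{-1}(\partial_i\zeta)(\eta).
\]
A cube $q\in\mathcal Q_{j+2}$ has diameter at most $C2^{-M}\le\delta$ in the variable $\eta$. If it meets the support of $Z$, it therefore lies in $x+rE_Q$. The positive semidefinite measure $\sA_Q^{-1/2}\sB\sA_Q^{-1/2}$ gives $q$ the mass $\sigma(q)\sX_q$. Freezing $\nabla\zeta$ on $q$ and using \eqref{X}, we obtain
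\[
\Big|\int_q\nabla Z:\mathrm d\sB-\int_q(\partial_i\zeta)(\eta)\dd\sigma\Big|\le C\|\zeta\|_{C^2}(\delta+b_q/\delta)\sigma(q).
\]
Sum over these cubes and apply \eqref{bal}, noting that $\sS-g^{-1}\sigma=\sB-2g^{-1}\sigma$ and $|Z|\le2r_{j-2}\|\zeta\|_{C^0}$. By (G3), this gives
\begin{equation}\label{inv}
\Big|\Big(1-\frac2{\alpha_i}\Big)\int(\partial_i\zeta)(\eta)\dd\sigma\Big|\le C\delta\|\zeta\|_{C^2}h(r).
\end{equation}

Suppose that $\alpha_4>2+C_2\delta$. For large $Y$ we then have $1-2/\alpha_i\ge C_2\delta/3$ for the $\gamma+1$ indices $i\ge4$. Take $\zeta_0\in C_c^\infty(B_{2/\lambda};[0,1])$ with $\zeta_0=1$ on $B_{1/\lambda}$ and $\|\zeta_0\|_{C^2}\le C\lambda^2$. Let $z\in\operatorname{span}\{e_4,\dots,e_n\}$ with $|z|\le1/4$. Integrating \eqref{inv} along the translation from $0$ to $z$ gives
\[
\int\zeta_0(\eta-z)\dd\sigma\ge h(r/\lambda)-C\lambda^2C_2^{-1}h(r).
\]
At least $c\lambda^{\gamma+1}$ of these translates have disjoint supports, and their integrals add up to at most $h(r)$. Therefore
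\[
h(r/\lambda)\le C\big(\lambda^{-\gamma-1}+\lambda^2C_2^{-1}\big)h(r),
\]
with $C$ independent of $\lambda$ and $C_2$. Choosing first $\lambda$ and then $C_2$ large contradicts \eqref{doub}.
\end{proof}

A bound for the stress in four directions yields a sharp bound for the density. The constant $8/(\gamma c_n)$ below equals $64\pi^2|B^\gamma|$, where $B^\gamma$ is the unit ball of $\R^\gamma$.

\begin{lemma}\label{l:dens}
If $\alpha_4\le2+C_2\delta$, then
\[
p(s):=\frac{\gamma c_n}{8s^\gamma}\,\sigma(x+sE'_Q)\le1+C\delta\qquad\text{for }s\in[r_{j+1},2r_j].
\]
\end{lemma}

\begin{proof}
Translate $x$ to $0$. Let $s\in[r_{j+1},r_{j-1}]$ and $E=sE_Q'$. Consider the kernel
\begin{equation}\label{k}
k(\xi)=-\xi'\cdot\nabla_{\xi'}G(\xi)=\gamma c_n|\xi'|^2|\xi|^{-\gamma-2}\ge0.
\end{equation}
Its Fourier transform is $\nabla_{\omega'}\cdot(\omega'|\omega|^{-4})=4|\omega''|^2|\omega|^{-6}\ge0$. Hence the form $\langle\sigma_1,\sigma_2\rangle=\int k*\sigma_1\dd\sigma_2$ is positive semidefinite on measures with bounded, compactly supported densities. Moreover, since $\int_0^\infty t^{\gamma-1}(1+t^2)^{-\gamma/2-1}\dd t=1/\gamma$,
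\[
\int_{\R^\gamma}k(\xi',\xi'')\dd\xi''=k_0:=\gamma c_n|B^\gamma|\qquad\text{for all }\xi'\ne0.
\]

Let $\sigma_0$ be the product of the uniform probability measure on $\{|\xi'|<\delta^2s\}$ and Lebesgue measure on $\{|\xi''|<(1+\delta)s\}$. Then $k*\sigma_0\le k_0$ everywhere. On $E$ we have $k*\sigma_0\ge k_0-C\delta^2$, since the omitted part of the integral has $|\xi'|\le2\delta^2s$ and $|\xi''|\ge\delta s$. The Cauchy--Schwarz inequality gives
\[
\langle\sigma|_E,\sigma|_E\rangle\ge\frac{\langle\sigma_0,\sigma|_E\rangle^2}{\langle\sigma_0,\sigma_0\rangle}\ge(1-C\delta)\gamma c_ns^{-\gamma}\sigma(E)^2.
\]
Since $E\subset Q$ is convex, \eqref{defS} now implies
\begin{equation}\label{low}
\tr(\Pi\sS(E))\ge\tfrac12(1-C\delta)\gamma c_ns^{-\gamma}\sigma(E)^2.
\end{equation}

On the other hand, let $q\in\mathcal Q_{j+2}$ with $q\subset Q$. We have $\sA_q\le|\sX_q|\sA_Q$, $\tr(\Pi\sA_Q)\le8+C\delta$ and $\tr(\Pi g^{-1})\ge4-C\delta$ on $q$. So by \eqref{X},
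\[
\tr(\Pi\sS(q))\le(4+C\delta+Cb_q/\delta)\sigma(q).
\]
The cubes $q$ that meet $E$ have diameter at most $\delta^3s$, so they lie in $(1+\delta)E$. By (G3),
\[
\tr(\Pi\sS(E))\le(4+C\delta)\,\sigma((1+\delta)E).
\]
Together with \eqref{low}, this says that $p(s)^2\le(1+C\delta)\,p((1+\delta)s)$.

If $s\le2r_j$, we can iterate this inequality $M$ times without leaving $[r_{j+1},r_{j-1}]$. As $p\le CY$ by \eqref{mor}, we conclude that $p(s)\le(1+C\delta)(CY)^{2^{-M}}\le1+C\delta$.
\end{proof}

We now sum over the scales. The resulting estimate holds for every mass and does not require \eqref{alt}.

\begin{lemma}\label{l:sharp}
Every positive $u\in C^1(\overline\Omega)$ of mass $m$ satisfies
\[
\int_\Omega u\big(V-2\ln(1+u)\big)_+\le C_mY^\theta.
\]
In particular, $W-H\le C_mY^\theta$.
\end{lemma}

\begin{proof}
The left side is at most $2Y$, so we may assume that $Y$ is large. Fix a chart and apply Proposition~\ref{p:pt} with $\Theta=Y/\delta$. Since $Y\delta^{1/(4\gamma)}=Y^\theta$, by \eqref{VU}, \eqref{pa} and \eqref{pd} it suffices to prove
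\begin{equation}\label{goal}
\int_{B_R}\big(U_{\rho(x)}(x)-8\ell(x)\big)_+\dd\sigma(x)\le C_m\delta Y.
\end{equation}
By \eqref{pb}, the integrand vanishes where $\ell\ge C_1\Theta$. So let $\ell(x)<C_1\Theta$. Then \eqref{pc} gives
\begin{equation}\label{sq}
\int_{\rho(x)}^\infty\mu(x,r)^2\frac{\mathrm dr}r\le C\Theta,
\end{equation}
and hence $\mu(x,r)\le C\sqrt\Theta\le Y$ for $r\ge\rho(x)$. We write
\begin{equation}\label{layer}
U_{\rho(x)}(x)=U_1(x)+\gamma c_n\int_{\rho(x)}^1\frac{\sigma(\{y:|y-x|_x<s\})}{s^\gamma}\frac{\mathrm ds}s,\qquad U_1(x)\le Cm,
\end{equation}
and split the integral into the intervals $[r_{j+1},r_j]$. Call such an interval \emph{regular} if $j\ge3$, $r_{j+1}\ge\rho(x)$ and $x$ is $j$-good. The second condition implies \eqref{mor}, and also $j\le C\Theta/M\le Y^2$.

\emph{Regular intervals.} For $x\in Q\in\mathcal Q_{j-2}$, define in the coordinates of $Q$
\[
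\mathcal R_j(x)=\int_Qk(x-y)\dd\sigma(y)\quad\text{if }\alpha_4\le2+C_2\delta,
\]
and $\mathcal R_j(x)=0$ otherwise. In the first case, $\int_Q\mathcal R_j\dd\sigma\le C\tr(\Pi\sS(Q))\le C\sigma(Q)$ by convexity of $Q$. Thus $\int_{B_R}\mathcal R_j\dd\sigma\le Cm$. We claim that a regular interval contributes to \eqref{layer} at most
\begin{equation}\label{win}
8(1+C\delta)\ln\frac{r_j}{r_{j+1}}+C\delta^{-6}\mathcal R_j(x).
\end{equation}
This is clear if the hypothesis of Lemma~\ref{l:rank} fails. Otherwise $\alpha_4\le2+C_2\delta$, and Lemma~\ref{l:dens} applies. Put $\xi=y-x$. The points with $|\xi|_x<s$ and $|\xi'|\le\delta^3|\xi|$ lie in $x+(1+C\delta)sE_Q'$, so they contribute at most the first term of \eqref{win}. The remaining points lie in $Q$ and satisfy $|\xi|_x^{-\gamma}\le C\delta^{-6}k(\xi)$ by \eqref{k}, so they contribute at most the second term.

\emph{Other intervals.} Let $\mathfrak b(x)$ be the number of $j\in[3,Y^2]$ for which $x$ is not $j$-good. The rest of $[\rho(x),1]$ is covered by at most $4+\mathfrak b(x)$ intervals, each of logarithmic length at most $M$. By \eqref{sq} and the Cauchy--Schwarz inequality, it contributes at most $C(\Theta M(4+\mathfrak b(x)))^{1/2}$.

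Now integrate in $x$. We have $\int_{B_R}\ell\dd\sigma\le CY$ by \eqref{pa}, and $\int_{B_R}\mathfrak b\dd\sigma\le C_m\delta^{-2}\ln Y$ by Lemma~\ref{l:good}. So the left side of \eqref{goal} is at most
\[
C_m\Big(1+\delta Y+\delta^{-6}\frac\Theta M+\big(\Theta M\delta^{-2}\ln Y\big)^{1/2}\Big).
\]
By \eqref{par}, $\delta Y=\delta^{-13}$, $\delta^{-6}\Theta/M\le\delta^{-13}$ and $\Theta M\delta^{-2}\le2\delta^{-25}$. This proves \eqref{goal}. The last assertion follows from $\int_\Omega u\ln(1+u)\le H+|\Omega|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
We may assume $\F<0$. Then $H\le W$ by Lemma~\ref{l:red}. Lemmas~\ref{l:red} and~\ref{l:Y} give $Y\le C_m(N+\sqrt{\D Y})$, and so $Y\le C_m(N+\D)$. By Lemma~\ref{l:sharp},
\[
-\F\le W-H\le C_mY^\theta\le C_m(N+\D)^\theta.\qedhere
\]
\end{proof}

\section{Finite-time blowup of low-energy solutions}\label{s5}

Along a solution, Proposition~\ref{p:main} becomes a superlinear differential inequality for $-\F$. Lemma~\ref{l:ui} keeps it valid for long enough.

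\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $m_*$ from Proposition~\ref{p:main}. Under \eqref{hyp}, Lemma~\ref{l:ui} provides $t_1=t_1(\Omega,m,A)>0$ such that $u(t)$ satisfies \eqref{alt} with $N=2A$ for $0<t<\min\{t_1,T_{\max}\}$. In cases (i) and (ii), the same holds with $N=1$ and $t_1=\infty$, without \eqref{hyp}.

Let $y(t)=-\F(u(t),v(t))$. This function is continuous and nondecreasing on $[0,T_{\max})$, and $y'=\D$ for $t>0$. With the constant $C_m$ of Proposition~\ref{p:main},
\[
y\le C_m(N+y')^\theta\qquad\text{on }(0,\min\{t_1,T_{\max}\}).
\]
Note that $1/\theta=1+\kappa$. If $y(0)>K\ge C_m(2N)^\theta$, then $y'\ge\frac12(y/C_m)^{1+\kappa}$ on this interval. Integration gives
\[
\min\{t_1,T_{\max}\}\le C_*\,y(0)^{-\kappa},\qquad C_*:=\frac{2C_m^{1+\kappa}}\kappa.
\]
Enlarge $K$, if necessary, so that $C_*K^{-\kappa}<t_1$. Then the minimum equals $T_{\max}$, and the theorem follows.
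\end{proof}

\section{An open dense set of initial data with low energy}\label{s6}

The concentrating data of Mao and Li \cite[Lemma~6.1]{ML} need no symmetry. We include the short verification.

\begin{lemma}\label{l:data}
Let $(u_0,v_0)\in\mathcal X_m$ and $1<p<\frac{2n}{n+4}$. There are $(u_\eta,v_\eta)\in\mathcal X_m$ such that, as $\eta\searrow0$, we have $(u_\eta,v_\eta)\to(u_0,v_0)$ in $L^p\times W^{2,2}$ and $\F(u_\eta,v_\eta)\to-\infty$.
\end{lemma}

\begin{proof}
We may assume $0\in\Omega$. Take $0\le\phi\in C_c^\infty(B_1)$ with $\int\phi=1$. For small $\eta>0$ put $l=\ln(1/\eta)$, $a=l^2\eta^{\gamma/2}$ and
\[
u_\eta=\Big(1-\frac am\Big)u_0+a\eta^{-n}\phi\Big(\frac\cdot\eta\Big),\qquad v_\eta=v_0+l^{-1}\eta^{-\gamma/2}\phi\Big(\frac\cdot\eta\Big).
\]
These pairs belong to $\mathcal X_m$. Moreover
\[
\|v_\eta-v_0\|_{W^{2,2}}=O(1/l)\to0,\qquad\|u_\eta-u_0\|_{L^p}=O\big(l^2\eta^{\frac np-\frac{n+4}2}\big)\to0.
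\]
Hence $\int_\Omega u_\eta\ln u_\eta$ and $\|Lv_\eta\|_{L^2}$ stay bounded, while $\int_\Omega u_\eta v_\eta\ge l\int\phi^2\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $A\ge1$, let $\mathcal O_A$ be the set of $(u_0,v_0)\in\mathcal X_m$ with
\[
\|v_0\|_{W^{2,2}}<A,\quad\int_\Omega(u_0-A)_+<m_*,\quad\F(u_0,v_0)<-\max\big\{K(\Omega,m,A),(C_*/T)^{1/\kappa}\big\}.
\]
By Theorem~\ref{thm1}, $T_{\max}<T$ on $\mathcal O_A$.

The entropy is continuous on the nonnegative functions of $L^p$, and $\int_\Omega u_0v_0$ is lower semicontinuous by Fatou's lemma. So $\F$ is upper semicontinuous on $\mathcal X_m$, and $\mathcal O_A$ is open.

Given $(u_0,v_0)\in\mathcal X_m$, take $A=1+\|u_0\|_{L^\infty}+\|v_0\|_{W^{2,2}}$. The pairs of Lemma~\ref{l:data} lie in $\mathcal O_A$ for small $\eta$. Hence $\bigcup_{A\ge1}\mathcal O_A$ is open and dense.
\end{proof}

\begin{thebibliography}{99}
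\small
\bibitem{Al} W. K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, Proc. Sympos. Pure Math. 44 (1986), 1--28.
\bibitem{AS} L. Ambrosio, H. M. Soner, A measure theoretic approach to higher codimension mean curvature flows, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997), 27--49.
\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, F. Rindler, Dimensional estimates and rectifiability for measures satisfying linear PDE constraints, Geom. Funct. Anal. 29 (2019), 639--658.
\bibitem{CWY} S.-Y. A. Chang, L. Wang, P. C. Yang, A regularity theory of biharmonic maps, Comm. Pure Appl. Math. 52 (1999), 1113--1137.
\bibitem{FWY} M. Fazly, J. Wei, W. Yang, Classification of finite Morse index solutions of higher-order Gelfand-Liouville equation, arXiv:2006.06089.
\bibitem{FS1} K. Fujie, T. Senba, Application of an Adams type inequality to a two-chemical substances chemotaxis system, J. Differential Equations 263 (2017), 88--148.
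\bibitem{FS2} K. Fujie, T. Senba, Blowup of solutions to a two-chemical substances chemotaxis system in the critical dimension, J. Differential Equations 266 (2019), 942--976.
\bibitem{IK} J. H. Irving, J. G. Kirkwood, The statistical mechanical theory of transport processes IV, J. Chem. Phys. 18 (1950), 817--829.
\bibitem{KS} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.
\bibitem{Kr} Yu. P. Krasovskii, Isolation of singularities of the Green's function, Math. USSR-Izv. 1 (1967), 935--966.
\bibitem{ML} X. Mao, Y. Li, Finite-time blowup in a parabolic-parabolic-elliptic chemotaxis model involving indirect signal production, arXiv:2412.10772.
\bibitem{MLL1} X. Mao, M. Liu, Y. Li, Finite-time blowup in a fully parabolic chemotaxis model involving indirect signal production, arXiv:2503.12439.
\bibitem{MLL2} X. Mao, M. Liu, Y. Li, Critical mass for finite-time chemotactic collapse in the critical dimension via comparison, arXiv:2505.14278.
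\bibitem{MLL3} X. Mao, M. Liu, Y. Li, Logarithmic energy--dissipation estimates for radial chemotaxis systems in critical dimensions, arXiv:2611.37285.
\bibitem{Ma} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge University Press, 1995.
\bibitem{SS} T. Senba, T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, Adv. Differential Equations 6 (2001), 21--50.
\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.
\bibitem{TW} Y. Tao, M. Winkler, A switch in dimension dependence of critical blow-up exponents in a Keller-Segel system involving indirect signal production, arXiv:2411.06475.
\bibitem{Wi} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, J. Math. Pures Appl. 100 (2013), 748--767.
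\end{thebibliography}

\end{document}
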